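\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LE}{\operatorname{LE}}
\newcommand{\PA}{\operatorname{PA}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\bar d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}

\begin{document}

\title{The optimal complementary Brouwer bound\\ and the Laplacian energy of pineapples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$ with $n$ vertices and $m$ edges, let $S_k(G)$ be the sum of its $k$ largest Laplacian eigenvalues, and let $M_{n,k}=\binom{k+1}2+n-k-1$. Mojallal proved that
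\[
S_k(G)\le 2m-(n-k-1)+s\,(M_{n,k}-m)
\]
holds with $s=2(n-k)/n$ when $G$ is connected and $n/2<k\le n-2$. For all sufficiently large $n$ and every $2\le k\le n-2$, we determine the least $s$ for which it holds for all graphs without isolated vertices. For $k\ge n/2$ the answer is $2/(3k+2-n)$. For $k\le n/3$ it is determined by a clique with evenly distributed pendant vertices, and is optimal for connected graphs too. As an application, a pineapple with clique number between $n^{2/3}$ and $0.7n$ uniquely maximizes the Laplacian energy among the connected graphs of its own order and size. The threshold $n^{2/3}$ is asymptotically sharp.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph of order $n$ and size $m$, with Laplacian matrix $L(G)$, Laplacian eigenvalues $\mu_1\ge\dots\ge\mu_n=0$, and average degree $\dd=2m/n$. Its \emph{Laplacian energy} \cite{GZ} is
\[
\LE(G)=\sum_{i=1}^n|\mu_i-\dd|.
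\]
Extremal questions about this invariant reduce to estimates for the sums $S_k(G)=\mu_1+\dots+\mu_k$. The basic estimate is Brouwer's inequality $S_k(G)\le m+\binom{k+1}2$, proved by Kothari and Tudose \cite{KT}. By work of Helmberg and Trevisan \cite{HT17}, it implies that a threshold graph maximizes $\LE$ for each order and size. That threshold graph may have isolated vertices, so the connected problem needs a further bound.

The \emph{pineapple} $\PA_{n,\omega}$ consists of a clique $K_\omega$ and $n-\omega$ pendant vertices with a common neighbor in the clique. The size of $\PA_{n,k+1}$ is $M_{n,k}=\binom{k+1}2+n-k-1$. Mojallal \cite{M} recently proved the \emph{complementary Brouwer bound}
\begin{equation}\label{eq:CB}
S_k(G)\le 2m-(n-k-1)+s\,(M_{n,k}-m)
\end{equation}
for connected $G$, $n/2<k\le n-2$, and $s=2(n-k)/n$. He deduced that $\PA_{n,1+\lfloor2n/3\rfloor}$ has the largest Laplacian energy among connected graphs of order $n$. This had been conjectured by Vinagre et al.\ \cite{V} and proved for threshold graphs in \cite{HT15}.

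The pineapple gives equality in \eqref{eq:CB} for every $s$, and $s=1$ is Brouwer's inequality. The strength of \eqref{eq:CB} therefore lies in the coefficient: the smaller $s$ is, the better the bound for every $m<M_{n,k}$.

Our main result identifies the optimal coefficient for large $n$. It covers every $2\le k\le n-2$, and it assumes only that $G$ has no isolated vertices. The optimal coefficient has order $n/(n+k^2)$. In the range of \cite{M} it replaces
\[
\frac{2(n-k)}n\qquad\text{by}\qquad\frac2{3k+2-n}<\frac4n .
\]
For $k\le n/3$ an extremal graph is a clique $K_k$ with evenly distributed pendant vertices. Small cases have been studied before. Guan, Zhai, and Wu \cite{GZW} maximized $S_2$ over trees, and Das et al.\ \cite{D} conjectured that the graph with $k=3$ has the largest Laplacian energy among unicyclic graphs of order $n\ge11$.

The proof in \cite{M} counts spanning trees. We instead work with spectral projections, as in \cite{KT}, and show that an extremal counterexample would have to be close to a clique with pendant vertices together with some stars. For $k=o(\sqrt n)$ we also adapt Bai's analysis of invariant subspaces of split graphs \cite{Bai} and the level-set argument of \cite{KT}. The proof is asymptotic, and we do not obtain an explicit lower bound on $n$.

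Section~\ref{sec:pre} fixes notation and states the results. Section~\ref{sec:aux} treats stars and split graphs, and Section~\ref{sec:proof} proves the eigenvalue-sum bound. Section~\ref{sec:energy} applies it to Laplacian energy, and Section~\ref{sec:eq} shows that it is optimal.

\section{Preliminaries and main results}\label{sec:pre}

We write $N(v)$ and $D_v$ for the neighborhood and degree of $v$, $\one_S$ for the indicator vector of $S$, and $J$ for an all-ones matrix. For real $x$, put $x_+=\max\{x,0\}$ and $\binom x2=x(x-1)/2$. For a graph $G$ of order $n$ and size $m$, set
\[
d_k=M_{n,k}-m,\qquad g_k=S_k-2m+n-k-1,\qquad
\delta_k=d_k-g_k=m+\binom{k+1}2-S_k .
\]
Then \eqref{eq:CB} reads $g_k\le sd_k$, or equivalently $\delta_k\ge(1-s)d_k$. The definitions and the relation $\mu_i(\overline G)=n-\mu_{n-i}(G)$ give
\begin{equation}\label{eq:id}
g_{k+1}=g_k+\mu_{k+1}-1,\qquad \delta_k=\delta_{k-1}+k-\mu_k,\qquad
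\delta_k(G)=\delta_{n-1-k}(\overline G).
\end{equation}

We use the following two known results.

\begin{theorem}[\cite{KT}; equality case \cite{Cai,CC}]\label{thm:B}
For every graph and $1\le k\le n-1$ we have $\delta_k\ge0$, with equality exactly for threshold graphs with clique number $k+1$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 5.2]{KT}}]\label{lem:KT}
If $P$ is an orthogonal projection of rank $k$ and $P\one=0$, then
\[
\sum_{u<v}\bigl[(P_{uu}+P_{vv}-2P_{uv})^2-(P_{uu}-P_{vv})^2\bigr]=4\binom{k+1}2 .
\]
\end{lemma}

For $a\ge2$ and $\bt=(t_1,\dots,t_a)$, let $K_a(\bt)$ be the clique $K_a$ with $t_i$ pendant vertices at its $i$th vertex. Let $\gamma(\bt)$ be the sum of $(1-\mu)_+$ over its positive Laplacian eigenvalues $\mu$. When the order is $n$ and the $t_i$ differ by at most one, we call this graph the \emph{balanced clique} $\BC_{n,a}$ and write $\gamma_{n,a}=\gamma(\bt)$.

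\begin{theorem}[Optimal complementary Brouwer bound]\label{thm:main}
There is $n_0$ with the following property. Let $n\ge n_0$ and $2\le k\le n-2$, and put
\[
R=\min\{k-1,\,n-k-1\},\qquad
s_{n,k}=\max\left\{\frac2{2k+1-R},\ \frac{\gamma_{n,k}}{k-1}\right\}.
\]
Then every graph $G$ of order $n$ and size $m$ without isolated vertices satisfies
\[
S_k(G)\le 2m-(n-k-1)+s_{n,k}\,(M_{n,k}-m).
\]
For each such $n$ and $k$, the statement fails with any smaller coefficient.
\end{theorem}

Lemma~\ref{lem:gamma} below shows that $s_{n,k}=2/(3k+2-n)$ for $n\le2k$, that $s_{n,k}=2/(k+2)$ for $2k\le n\le3k-2$, and that $s_{n,k}=\gamma_{n,k}/(k-1)$ for $n\ge3k$. If $n=k(t+1)$ with an integer $t\ge2$, then $s_{n,k}$ is the positive root of $s^2+(k+t-1)s=t$.

\begin{theorem}\label{thm:LE}
Fix $\varepsilon>0$ and let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] $\PA_{n,1+\lfloor2n/3\rfloor}$ maximizes $\LE$ among all graphs of order $n$ without isolated vertices.
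\item[(b)] If $n^{2/3}\le\omega\le0.7n$, then $\PA_{n,\omega}$ is the unique maximizer of $\LE$ among the graphs of its order and size without isolated vertices.
\item[(c)] If $3\le\omega\le(1-\varepsilon)n^{2/3}$, then $\LE(\BC_{n,\omega})>\LE(\PA_{n,\omega})$, so the conclusion of (b) fails even for connected graphs.
\end{enumerate}
\end{theorem}

\section{Estimates for stars and split graphs}\label{sec:aux}

Given an orthogonal projection $Q$ on $\mathbb R^V$, we write $P=I-Q$ and $q_{uv}=\|Q(e_u-e_v)\|^2$. Thus $\tr(QL(G))=\sum_{e\in E(G)}q_e$.

\begin{lemma}\label{lem:star}
Let $T$ be a star in $V$ with $t\ge1$ leaves. Let $\mathbf u,\mathbf z,\mathbf b_1,\dots,\mathbf b_{t-1}$ be orthonormal eigenvectors of $L(T)$ for $0,t+1,1,\dots,1$. Put $\kappa=\sum_{w\in T}P_{ww}$ and $\varphi=\sum_{w\in T}Q_{ww}-\sum_{e\in E(T)}q_e$. Then $\varphi\le1$ and
\[
\kappa-\varphi=2\|P\mathbf u\|^2+(t-1)\|Q\mathbf z\|^2+\sum_i\|P\mathbf b_i\|^2\ge0 .
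\]
\end{lemma}

\begin{proof}
In this basis, $\varphi=\|Q\mathbf u\|^2-t\|Q\mathbf z\|^2$ and $\kappa=\|P\mathbf u\|^2+\|P\mathbf z\|^2+\sum_i\|P\mathbf b_i\|^2$.
\end{proof}

A graph without isolated vertices has a spanning forest $F$ of such stars. If $Q$ projects onto eigenvectors for $\mu_{k+1},\dots,\mu_n$, summing over the stars gives
\begin{equation}\label{eq:forest}
g_k+1+\sum_{e\in E(G)\setminus E(F)}q_e\le k .
\end{equation}
In particular $g_k\le\min\{k-1,n-k-1\}$; compare the bound for trees in \cite{F}.

For $x\ge0$ let $\sigma(x)=\sigma_a(x)\in[0,1)$ solve $\sigma(a-1+\sigma)=x(1-\sigma)$. It is increasing in $x$, and
\[
\frac x{a+x}\le\sigma_a(x)\le\frac x{a-1+x}.
\]

\begin{lemma}\label{lem:gamma}
Let $K_a(\bt)$ have order at most $n$, and let $\bar t$ be the mean of the $t_i$. Then
\begin{enumerate}
\item[(i)] $\sum_i\sigma(t_i)-\max_i\sigma(t_i)\le\gamma(\bt)\le\sum_i\sigma(t_i)-\min_i\sigma(t_i)$;
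\item[(ii)] $\gamma(\bt)\le\gamma_{n,a}$ and $\gamma(\bt)\le(a-1)\sigma(\bar t)\le\min\{a-1,\bar t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Allow real $t_i\ge0$, put $T=\operatorname{diag}(\bt)$, and let $0=\nu_1<\nu_2\le\dots\le\nu_{2a}$ be the eigenvalues of
\[
\mathcal L=\begin{pmatrix}aI-J+T&-T^{1/2}\\-T^{1/2}&I\end{pmatrix}.
\]
For integral $\bt$ this is the spectrum of $K_a(\bt)$, apart from the multiplicity of $1$. Removing the term $-J$ leaves $2\times2$ blocks with eigenvalues $1-\sigma(t_i)$ and $a+t_i+\sigma(t_i)$. Interlacing with this matrix and with the block $I$ gives $\nu_a\le1\le\nu_{a+1}$. So $\gamma(\bt)=\sum_{i=2}^a(1-\nu_i)$, and interlacing also gives (i).

For (ii), it suffices to show that $\gamma$ does not decrease when an entry grows, or when two entries approach each other with fixed sum. By continuity we may take the $t_i$ positive and distinct. The $\nu_i$ are then simple, and they solve
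\[
\Theta(x):=\sum_i\frac1{\alpha_{t_i}(x)}=1,\qquad \alpha_t(x)=a-x+\frac{tx}{x-1},
\]
where $\Theta'>0$. Since $\partial\Theta/\partial t_i>0$ on $(0,1)$, the function $\gamma$ increases with $t_i$.

Next let $t_1=t+\xi$ and $t_2=t-\xi$ with $\xi>0$, and let a dot denote $d/d\xi$. Since
\[
\frac1{\alpha_{t_1}}+\frac1{\alpha_{t_2}}=\frac{2\alpha_t}{\alpha_t^2-\xi^2x^2/(x-1)^2},
\]
for $i\ge2$ the sign of $\dot\nu_i$ is that of $-\alpha_t(\nu_i)$. Write $\alpha_t(x)=(x-x_1)(x-x_2)/(1-x)$ with $0<x_1<1<x_2$. Then $\dot\nu_i$ has the sign of $\nu_i-x_1$ for $2\le i\le a$, and that of $\nu_i-x_2$ for $i>a$.

The trace of $\mathcal L$ is independent of $\xi$. So is $\prod_{i\ge2}\nu_i=(a+\sum t_i)a^{a-2}$; here the first factor is the squared norm of the kernel vector $(\one,T^{1/2}\one)$, and the second is the first principal cofactor. Hence $\sum_{i\ge2}f(\nu_i)\dot\nu_i=0$ for the decreasing function $f(x)=(x^{-1}-x_2^{-1})/(x_1^{-1}-x_2^{-1})$. Therefore
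\[
-\dot\gamma=\sum_{i=2}^a(1-f(\nu_i))\dot\nu_i-\sum_{i>a}f(\nu_i)\dot\nu_i\ge0,
\]
because $f(x_1)=1$ and $f(x_2)=0$.
\end{proof}

With $\tau=n/k-1$, the lemma gives
\begin{equation}\label{eq:gamma}
(k-1)\sigma_k(\lfloor\tau\rfloor)\le\gamma_{n,k}\le(k-1)\sigma_k(\tau),\qquad
\gamma_{n,k}=\tau+O(1/k)\ \text{ if }n=O(k).
\end{equation}
In particular,
\begin{equation}\label{eq:lambda}
0<1-s_{n,k}\le\frac{k^2}{n+k^2-2k}.
\end{equation}

\begin{lemma}\label{lem:compress}
Let $L=L(K_a(\bt))$, $0\preceq Y\preceq I$, and $\tr(I-Y)=a-1+\theta$. Then
\[
\tr\bigl(Y(I-L)\bigr)-1\le\min\{(a-1)\theta,\ \gamma(\bt)\theta,\ \gamma(\bt)\}.
\]
\end{lemma}

\begin{proof}
By Ky Fan's principle, the left side is at most the value at $a-1+\theta$ of the piecewise linear interpolation of $j\mapsto g_j(K_a(\bt))$. Every $g_j$ is at most $\gamma(\bt)$, and $g_{a-1}\le d_{a-1}=0$ by Theorem~\ref{thm:B}. To the left of $a-1$ the slopes $\mu_j-1$ are at least $a-1$.
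\end{proof}

Now let $H$ be a split graph with clique $K$ of order $a\ge1$ and independent set $U\ne\emptyset$. Let $A$ be the $K\times U$ adjacency matrix, with row sums $t_i$ and column sums $D_j$. Put
\[
\beta(H)=e(K,U)-\sum_i(\mu_i(H)-a)_+ .
\]
Part (i) of the next lemma is a variant of the key step in \cite{Bai}.

\begin{lemma}\label{lem:split}
(i) There is a row-stochastic $K\times U$ matrix $X$ such that, with $Z_{ii'}=\sum_{j\not\sim i'}X_{ij}$,
\begin{equation}\label{eq:ric}
(a+t_i-D_j)X_{ij}=A_{ij}+(ZX)_{ij}\qquad\text{and}\qquad\delta_a(H)=\tr Z .
\end{equation}
(ii) If each $i\in K$ has at least $\ell_i$ pendant neighbors in $U$, then
\[
\beta(H)\ge\sum_{i\ne i'}\frac{\ell_i\ell_{i'}}{(a+t_i)^2(a+t_{i'})}\ge0 .
\]
\end{lemma}

\begin{proof}
(i) Put $T=\operatorname{diag}(t_i)$, $D=\operatorname{diag}(D_j)$, and $Z=J-XA^{\mathsf T}$. Under $e^{-\xi L(H)}$, the subspace $\{(Xy,y):y\in\mathbb R^U\}$ evolves by
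\[
\dot X=A+ZX-(aI+T)X+XD .
\]
If $X$ is row-stochastic, then $Z\ge0$, $\dot X\one=0$, and $\dot X_{ij}\ge0$ whenever $X_{ij}=0$. The polytope of row-stochastic matrices is therefore forward invariant.

Decompose the space orthogonally as $\mathcal T\oplus\mathcal B$, where $\mathcal T$ is spanned by eigenvectors for $\mu_1,\dots,\mu_a$ and $\one\in\mathcal B$. The polytope parametrizes a set with nonempty interior among the $|U|$-dimensional subspaces containing $\one$. So we may start from a subspace complementary to $\mathcal T$, which is the graph of a linear map $\mathcal B\to\mathcal T$. In eigenvector bases the flow multiplies the entries of this map by $e^{-\xi(\mu_i-\mu_j)}$, $i\le a<j$. The subspace thus converges to an invariant subspace with eigenvalues $\mu_j$, $j>a$. By compactness, the limit corresponds to a row-stochastic $X$ with $\dot X=0$. Finally $\sum_{j>a}\mu_j=\tr(D-A^{\mathsf T}X)=e(K,U)-a+\tr Z$, which says that $\delta_a=\tr Z$.

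(ii) Interlacing gives $\mu_{a-1}\ge a\ge\mu_{a+1}$, so $\beta(H)=\min\{\delta_{a-1},\delta_a\}$. Let $j,j'$ be pendant at distinct vertices $i,i'$. By \eqref{eq:ric}, $X_{ij}\ge1/(a+t_i)$ and $X_{i'j'}\ge1/(a+t_{i'})$. Moreover $X_{ij}X_{i'j'}$ is one of the nonnegative terms of $(ZX)_{ij'}\le(a+t_i)X_{ij'}$. Since $\tr Z$ is the sum of the entries of $X$ at nonedges, the bound follows for $\delta_a$.

Now apply (i) to $\overline H$, with clique $U$, to get $X'$ and $Z'$. The coefficient of $X'_{ji}$ in \eqref{eq:ric} is again $a+t_i-D_j$. Thus $X'_{ji'}\ge1/(a+t_{i'})$ and $X'_{j'i}\ge1/(a+t_i)$, and their product is a term of $(Z'X')_{ji}\le(a+t_i)X'_{ji}$. This gives the same bound for $\delta_{|U|}(\overline H)=\delta_{a-1}(H)$.
\end{proof}

\begin{lemma}\label{lem:final}
Let $H$ be as above, with $a=k\ge2$, order at most $n$, and $1\le D_j\le(1-\eta)k$ for all $j\in U$. If $n/k^2$ is sufficiently large in terms of $\eta>0$, then $\delta_k(H)\ge(1-s_{n,k})d_k(H)$.
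\end{lemma}

\begin{proof}
Put $\lambda=1-s_{n,k}$, $\delta=\delta_k(H)$, $d=d_k(H)$, and $y=\sum_j(D_j-1)$, so that $d=k-1-y$. If $y=0$, use Lemma~\ref{lem:gamma}(ii). If $d\le0$, use $\delta\ge0$. So suppose $y,d\ge1$ and $\delta<\lambda d$.

Let $\Gamma_i$ be the set of vertices of $K\setminus\{i\}$ that share no neighbor in $U$ with $i$, and write $|\Gamma_i|=k-1-b_i$. Then $b_i\le y$ and $\sum_ib_i\le\sum_jD_j(D_j-1)\le(1-\eta)ky$. Summing \eqref{eq:ric} over $j\not\sim i$ gives
\[
(k-1+t_i)Z_{ii}\ge\sum_{i'\in\Gamma_i}Z_{ii'}Z_{i'i}\ge|\Gamma_i|-c_i,\qquad
c_i:=\sum_{i'\in\Gamma_i}(2-Z_{ii'}-Z_{i'i}).
\]
Also $\sum_{i'\in\Gamma_i}(1-Z_{ii'})\le\sum_{j\not\sim i}D_jX_{ij}\le2yZ_{ii}$, so $\sum_ic_i\le4y\delta$. Since $d\le|\Gamma_i|=d+y-b_i\le k$,
\[
\sqrt{(|\Gamma_i|-c_i)_+}\ge\sqrt d\Bigl(1+\frac{y-b_i}{2k}\Bigr)-\frac{c_i}{\sqrt d}.
\]
We have $\sum_i(k-1+t_i)\le n+k^2$, and $\lambda\le\eta/16$ by \eqref{eq:lambda}. Cauchy--Schwarz now yields
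\[
\sqrt{\delta(n+k^2)}\ge\sqrt d\,(k+\eta y/2-4\lambda y)\ge\sqrt d\,(k+\eta/4).
\]
For large $n/k^2$, this and \eqref{eq:lambda} give $\delta\ge\lambda d$, a contradiction.
\end{proof}

\section{Proof of the optimal eigenvalue-sum bound}\label{sec:proof}

Suppose that the inequality of Theorem~\ref{thm:main} fails for infinitely many $n$. For each such $n$, take the largest $k$ for which it fails and put $s=s_{n,k}$. Among graphs of order $n$ without isolated vertices, let $G$ maximize $g_k-sd_k$. Write $g,d,\delta$ for $g_k,d_k,\delta_k$. Then $d\ge g>sd$, so $d\ge1$ and $0<g\le R$. All asymptotic notation refers to this sequence, and we pass to subsequences freely.

\subsection{The extremal counterexample}

Let $L=L(G)$, and let $Q$ project onto eigenvectors for $\mu_{k+1},\dots,\mu_n$, with $Q\one=\one$. Put
\[
B=\tr(QL)=n-k-1-g,\qquad y_v=Qe_v,\qquad\rho_v=\|y_v\|^2 .
\]
The mean of the $y_v$ over a set $S$ is $Q\one_S/|S|$, so it has norm at most $|S|^{-1/2}$. Also
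\begin{equation}\label{eq:eig}
\|D_vy_v-Q\one_{N(v)}\|=\|Ly_v\|\le\mu_{k+1}\|y_v\|,\qquad\text{so}\qquad
(D_v-\mu_{k+1})\sqrt{\rho_v}\le\sqrt{D_v}.
\end{equation}

Call the vertices of degree one \emph{leaves}, except that only one end of a $K_2$ component is a leaf. The remaining vertices form the \emph{core} $C$. Deleting an edge $e$ of $C$ creates no isolated vertex and lowers $B$ by at least $q_e$. Adding an edge $e$ raises $B$ by at most $q_e$. Since $G$ minimizes $B-sm$,
\begin{equation}\label{eq:opt}
q_e\le s\ \text{ for }e\in E(C),\qquad q_{uv}\ge s\ \text{ for }uv\notin E(G).
\end{equation}

Let $v\in C$ have $t_v$ leaves and $h_v$ neighbors in $C$. Define $\kappa_v,\varphi_v$ as in Lemma~\ref{lem:star} for the star formed by $v$ and its leaves. If $t_v=0$, this means $\kappa_v=1-\rho_v$ and $\varphi_v=\rho_v$. Then
\begin{equation}\label{eq:sums}
\sum_{v\in C}\kappa_v=k,\qquad g+1=\sum_{v\in C}\varphi_v-\sum_{e\in E(C)}q_e,\qquad
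d=\binom k2+|C|-1-e(C).
\end{equation}
For $K\subseteq C$ we use the notation
\[
a=|K|,\qquad\kappa=\sum_{v\in C\setminus K}\kappa_v,\qquad\theta=k+1-a-\kappa,\qquad E'=E(C)\setminus E(K).
\]
If $a\ge2$, put $\gamma_K=\gamma((t_v)_{v\in K})$. Lemma~\ref{lem:compress}, applied to a principal submatrix of $Q$, gives
\begin{equation}\label{eq:gK}
g_K:=\sum_{v\in K}\varphi_v-\sum_{\{u,v\}\subseteq K}q_{uv}-1\le\min\{(a-1)\theta,\ \gamma_K\theta,\ \gamma_K\}.
\end{equation}

\begin{lemma}\label{lem:red}
Suppose $n=O(k^2)$, and fix $\eta>0$. For large $n$ there is no $K\subseteq C$ with $a\ne1$ such that $q_{uv}\le s$ for all $u,v\in K$ and
\[
\Omega:=\sum_{v\in C\setminus K}\varphi_v+\sum_{e\in E'}(s-q_e)\le s\kappa(k-\kappa/2)-\eta sk\kappa .
\]
\end{lemma}

\begin{proof}
We show that such a set forces $g\le sd$. If $K=\emptyset$, then $\kappa=k$ and $g-sd\le\Omega-s\binom k2<0$. For $a\ge2$, \eqref{eq:sums} gives $g-sd\le g_K+\Omega-s\bigl[\binom k2-\binom{a-1}2\bigr]$, and
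\[
\binom k2-\binom{a-1}2=\kappa(k-\kappa/2)-\frac\kappa2+(a-1)\theta+\binom\theta2 .
\]
As $\theta+\kappa$ is an integer, $\binom\theta2\ge\binom\theta2_+-\kappa/2$. Hence
\[
g-sd\le g_K-s(a-1)\theta-s\binom\theta2_+-(\eta k-1)s\kappa .
\]
By \eqref{eq:gK}, this is nonpositive if $\theta\le0$. It is also nonpositive if $a=k$, since $\gamma_K\le\gamma_{n,k}\le s(k-1)$.

There remains $a<k$ and $\theta>0$. One of $\theta-1$ and $\kappa$ is at least $(k-a)/2$, so for a constant $c>0$,
\begin{align*}
g-sd&\le(\gamma_{n,a}-s(a-1))_+-s(\theta-1)_+(a-1+\theta/2)-(\eta k-1)s\kappa\\
&\le(\gamma_{n,a}-s(a-1))_+-csk(k-a).
\end{align*}
Here $sk$ has order $n/k$, and the first term is $o(sk(k-a))$. Indeed, if $k-a\le\sqrt k$, then Lemma~\ref{lem:gamma} and \eqref{eq:gamma} give $\gamma_{n,a}\le\gamma_{n,k}+o(sk)\le s(a-1)+o(sk)$. If $\sqrt k<k-a\le k/2$, then $\gamma_{n,a}\le n/a=O(sk)$. If $a<k/2$, then $\gamma_{n,a}\le\sqrt n=o(sk^2)$.
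\end{proof}

\subsection{The range $n/k\to\infty$, $n=O(k^2)$}

Here $sk\to\infty$, and $\zeta=(1-s)/2$ is bounded away from zero. Order $C$ by increasing $\rho_v$. Let $K=\{v\in C:\rho_v\le s/4\}$, replaced by $\emptyset$ if it has just one element. Pairs in $K$ have $q_{uv}\le s$.

The later end $v$ of an edge $uv\in E'$ has $\rho_v>s/4$, so
\[
s-(1-\zeta)\rho_v=s(1-\rho_v)-\zeta\rho_v\le(1-\zeta/4)s(1-\rho_v).
\]
Using $2Q_{uv}\le\zeta\rho_v+Q_{uv}^2/(\zeta\rho_v)$, we obtain
\[
s-q_{uv}\le(1-\zeta/4)s(1-\rho_u)(1-\rho_v)+\frac{Q_{uv}^2}{\zeta\rho_v}.
\]
Now $1-\rho_v\le\kappa_v$ and $\sum_{u\ne v}Q_{uv}^2=\rho_v(1-\rho_v)$. The sum of $\kappa_u\kappa_v$ over pairs not contained in $K$ is at most $\kappa(k-\kappa/2)$. Finally $\varphi_v=O(\kappa_v)$: this is Lemma~\ref{lem:star} if $t_v\ge1$, and otherwise a core edge at $v$ gives $\|Pe_v\|\ge\sqrt{2-s}-1$. Therefore
\[
\Omega\le(1-\zeta/4)s\kappa(k-\kappa/2)+O(\kappa).
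\]
As $sk\to\infty$ and $\kappa\le k$, this contradicts Lemma~\ref{lem:red}.

\subsection{The range $n=O(k)$}

Here $s$ has order $1/k$, and $d=O(k^2)$. We first note that $\mu_{k+1}=O(1)$. If $k=n-2$, then $\mu_{k+1}=1-g$. Otherwise the choice of $k$ gives $g_{k+1}\le s_{n,k+1}(d+k)$, and $s_{n,k+1}=s+O(k^{-2})$ by \eqref{eq:gamma}; now use \eqref{eq:id}. Consequently \eqref{eq:eig} gives, as $D_v\to\infty$,
\begin{equation}\label{eq:y}
y_v=Q\one_{N(v)}/D_v+o(D_v^{-1/2}),\qquad\rho_v\le(1+o(1))/D_v .
\end{equation}
If $D_u,D_v\ge D\to\infty$, it follows that
\begin{equation}\label{eq:q}
q_{uv}\le\frac{|N(u)\triangle N(v)|}{D_uD_v}+o(1/D).
\end{equation}

For $v\in C$ put
\[
\psi_v=\kappa_v-\varphi_v,\qquad\psi_v^*=\psi_v+\frac12\sum_{w\in N(v)\cap C}q_{vw},\qquad
\Psi=\sum_{v\in C}\psi_v^*=k-1-g .
\]

\begin{lemma}\label{lem:psi}
For large $n$ and every $v\in C$:
\begin{enumerate}
\item[(i)] $\psi_v\ge0$ and $\psi^*_v\ge h_v/(30D_v)$;
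\item[(ii)] $\psi_v\ge1-2\rho_v-2\sqrt{t_v\rho_v}+\sum_l(1-\rho_l)$, where $l$ runs over the leaves at $v$;
\item[(iii)] $t_v-1\le\psi_v+B$, and $\sum_{w\in C}(t_w-1)_+\le\Psi+B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $t_v=0$, then $v$ has two neighbors in $C$. Averaging the three vectors and using \eqref{eq:opt} gives $\rho_v\le1/3+o(1)$, so $\psi_v\ge1/4$. We may therefore assume $t=t_v\ge1$, $h_v\ge1$, and $\psi_v\le1/4$.

In the notation of Lemma~\ref{lem:star}, $\sqrt{t+1}\,e_v=\mathbf u+\sqrt t\,\mathbf z$. Let $f=Q\mathbf u$. Since $|\langle\mathbf z,f\rangle|\le\min\{\|Q\mathbf z\|,\|P\mathbf u\|\}$, we have $t\langle\mathbf z,f\rangle^2\le\psi_v$. Hence $\sqrt{t+1}\,f_v\ge7/8-1/2=3/8$. For the core neighbors $w$ of $v$ we have $q_{vw}\ge(f_v-f_w)^2\ge f_v^2/2-f_w^2$ and $\sum_wf_w^2\le\|P\mathbf u\|^2\le\psi_v/2$. Thus $\psi_v^*\ge h_vf_v^2/4\ge9h_v/(256D_v)$.

(ii) We have $\varphi_v=(1-t_v)\rho_v+2\langle y_v,\sum_le_l\rangle\le\rho_v+2\sqrt{t_v\rho_v}$.

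(iii) The vectors $\mathbf b_i$ of all the stars are orthonormal eigenvectors of $L$ with eigenvalue $1$, so $\sum\|Q\mathbf b_i\|^2\le B$. Now apply Lemma~\ref{lem:star}.
\end{proof}

Let $s_0=2/(2k+1-R)\le s$ and put
\[
\Xi=\tfrac12g(R-g)+g(1/s_0-1/s)\ge0,\qquad\text{where }R-g=\min\{B,\Psi\}.
\]
Then $d<g/s=\binom{k+1}2-\binom{\Psi+2}2-\Xi$. Also $|C|\ge g+1$, since $\varphi_v\le1$. So \eqref{eq:sums} gives
\begin{equation}\label{eq:V}
e(C)>\binom{\Psi+2}2+|C|-k-1+\Xi\ge\binom{\Psi+1}2+\Xi .
\end{equation}

\medskip\noindent\emph{Case 1: $n\ge2k$ and $\Psi=o(k)$.}
Call $v$ a \emph{hub} if $t_v\ge10^{-4}k$. There are $O(1)$ hubs; let $e^*$ be the number of edges between them. By Lemma~\ref{lem:psi}(i), at most $0.3k\Psi$ core edges have an end of degree below $k/100$. A non-hub of degree at least $k/100$ has $\psi_v\ge1/2$, by \eqref{eq:y} and Lemma~\ref{lem:psi}(ii), so there are at most $2\Psi$ of these. Hence
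\[
(1/2-o(1))k\Psi\le\Xi<e(C)\le(0.3+o(1))k\Psi+e^* .
\]
Thus $e^*\ge1$, $\Psi=o(1)$, and $\Xi=O(1)$. The last bound gives $s\sim2/k$, so $n\le(3+o(1))k$ by \eqref{eq:gamma}.

Let $vw$ be an edge between hubs. Every core vertex has a leaf, since $\Psi<1/4$, and $|C|\ge k-o(1)$. So $t_v+t_w\le(1+o(1))k$. Lemma~\ref{lem:star} gives $\sqrt{t_v+1}\,y_v=\mathbf u+o(1)$, where $\mathbf u$ is supported on the star of $v$, and likewise for $w$. Therefore $q_{vw}\sim1/t_v+1/t_w\ge(4-o(1))/k$, contradicting \eqref{eq:opt}.

\medskip\noindent\emph{Case 2: $n<2k$ and $\Psi=O(1)$.}
Here $B=\Psi-(2k-n)<\Psi$. By Lemma~\ref{lem:psi}(iii) the $t_v$ are bounded, and then $e(C)$ is bounded by (i). So the components of $G$ have bounded order, and its positive eigenvalues are bounded away from zero. As \eqref{eq:V} gives $B=O(1/k)$, we get $B=0$. Thus $G$ has at least $R+1$ components, each of order at least two, and $m\le\binom{n-2R}2+R$. This says that $d\ge R/s_0\ge g/s$, a contradiction.

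\medskip
In the remaining cases $\Psi\to\infty$ and $\sum(t_v-1)_+=O(\Psi)$. Indeed, either $\Psi$ has order $k$, or $n<2k$ and Lemma~\ref{lem:psi}(iii) applies with $B<\Psi$. Let $X=\{v\in C:D_v\ge\Psi^{3/4}\}$. All but $O(\sqrt\Psi)$ of its vertices have $t_v\le\sqrt\Psi$, and hence $\psi_v\ge1-o(1)$. So $|X|\le(1+o(1))\Psi$. By Lemma~\ref{lem:psi}(i), $e(C)\le e(X)+30\Psi^{7/4}$. Comparison with \eqref{eq:V} shows that $\Xi=o(\Psi^2)$, that $|X|\sim\Psi$, and that $X$ misses only $o(\Psi^2)$ edges. Discarding $o(\Psi)$ vertices of $X$ leaves a set $K_0$ such that
\begin{equation}\label{eq:K0}
|K_0|\sim\Psi,\qquad|N(v)\triangle K_0|=o(\Psi)\ \text{ and }\ \psi_v\ge1-o(1)\quad\text{uniformly for }v\in K_0 .
\end{equation}

\medskip\noindent\emph{Case 3: $B=o(\Psi)$.}
By \eqref{eq:K0} and Lemma~\ref{lem:psi}(iii), $\max_vt_v=o(\Psi)$. Let $Y=\{v\in C:D_v\ge\Psi/100\}$. For $v\in Y$ we have $\psi_v\ge1-o(1)+\sum_l(1-\rho_l)$. Hence $|Y\setminus K_0|=o(\Psi)$, and the sum of $1-\rho_l$ over all leaves at $Y$ is $o(\Psi)$. A leaf $l$ at $v\in Y$ has $1-\rho_l+q_{vl}\ge1-2\sqrt{\rho_v}\ge1/2$, and these $q_{vl}$ sum to at most $B$. So $Y$ carries $o(\Psi)$ leaves.

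Take $K=\{v\in Y:|N(v)\triangle K_0|\le\Psi/10\}$. Then $a\sim\Psi$, and $\gamma_K\le1/2$ by Lemma~\ref{lem:gamma}(ii). By \eqref{eq:q}, $q_{uv}\le1/a$ for $u,v\in K$. Put
\[
\Psi'=\sum_{v\in C\setminus K}\psi_v+\sum_{e\in E'}q_e\ge\sum_{v\in C\setminus K}\psi_v^* .
\]
The number $e_0$ of core edges with an end outside $Y$ is at most $0.3\Psi\sum_{v\in C\setminus Y}\psi_v^*$. A vertex of $Y\setminus K$ with $j$ neighbors in $C\setminus Y$ has at most $(0.9+o(1))\Psi+j$ neighbors in $Y$. Therefore
\begin{equation}\label{eq:Eprime}
|E'|\le(0.9+o(1))\Psi\,|Y\setminus K|+2e_0\le(0.9+o(1))a\Psi' .
\end{equation}

Let $K$ contain $\bar e$ nonedges, and let $\bar q\le\bar e/a$ be the sum of $q_{uv}$ over them. By \eqref{eq:gK}, $x:=\theta-g_K\ge\max\{0,\theta/2\}$. The definitions give
\[
\Psi+2=a+x+\Psi'-\bar q,\qquad|C|\ge a+\sum_{v\in C\setminus K}\varphi_v\ge k+1-\theta-\Psi' .
\]
Insert these in \eqref{eq:V}, and bound $\binom{\Psi+2}2$ below by the tangent line at $a$. This yields
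\[
|E'|-\bar e>(a-\tfrac12)(x+\Psi'-\bar q)-\theta-\Psi'\ge(a-\tfrac32)\Psi'-\bar e,
\]
contradicting \eqref{eq:Eprime}.

\medskip\noindent\emph{Case 4: $B/\Psi$ is bounded away from zero.}
Since $\Xi=o(\Psi^2)$, we have $g=o(\Psi)$. Thus $\Psi\sim k$, and $R$ has order $k$, so $sk\ge1+c$ for a constant $c>0$. Fix $\varepsilon>0$ with $1/(1+c)+3\varepsilon<1$, and take $K=\{v\in C:D_v\ge\varepsilon k\}\supseteq K_0$. Put $k_0=|K_0|$ and $y_0=Q\one_{K_0}/k_0$. By \eqref{eq:y} and \eqref{eq:K0}, $y_w=y_0+o(k^{-1/2})$ for $w\in K_0$.

We claim that every $v\in K$ has $h\sim k$ neighbors in $K_0$. We may assume $v\notin K_0$. Obtain $G^+$ by joining $v$ to all of $K_0$. Let $j=|N(v)\setminus K_0|$, and let $z$ be the mean of the $y_w$ over $N(v)\setminus K_0$, so that $\|z-y_0\|^2\le1/j+1/k_0$. (If $j=0$, omit the terms involving $z$.) Replace $y_v$ by $y'=(k_0y_0+jz)/(k_0+j)$. The sum of squared edge lengths in $G^+$ then exceeds $B$ by at most
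\[
\Bigl(\frac{k_0j}{k_0+j}-\frac{hj}{h+j}\Bigr)\|z-y_0\|^2+o(1)\le1-\frac h{k_0}+o(1).
\]
Let $\Phi:\operatorname{im}Q\to\mathbb R^V$ replace the $v$th coordinate of a vector $f$ by $\langle f,y'\rangle$. The sum just estimated is the trace of $W=\Phi^{\mathsf T}L(G^+)\Phi$. We have $\|W\|=O(1)$, since $\mu_{k+1}=O(1)$, $n=O(k)$, and $y_v,y',y_0$ have norm $O(k^{-1/2})$. Also $\Phi^{\mathsf T}\Phi\succeq I-y_vy_v^{\mathsf T}$. By Ky Fan's principle,
\[
B(G^+)\le\tr\bigl((\Phi^{\mathsf T}\Phi)^{-1}W\bigr)\le\tr W+\frac{\rho_v\|W\|}{1-\rho_v}\le B+1-\frac h{k_0}+o(1).
\]
Extremality gives $B(G^+)\ge B+s(k_0-h)$. As $sk\ge1+c$, the claim follows.

Any $u,v\in K$ thus have $p\ge(1-o(1))k$ common neighbors. Since $(D_u+D_v-2p)/(D_uD_v)\le1/p$, \eqref{eq:q} gives $q_{uv}<s$. An end of a core edge has $\rho_v\le1/2+o(1)$ by \eqref{eq:opt}, so $\kappa_v\ge1/3$. Hence $|E'|\le3\varepsilon k\kappa$ and $\Omega\le\kappa+3\varepsilon sk\kappa$. Finally $\kappa=o(k)$, because $K\supseteq K_0$. By the choice of $\varepsilon$, this contradicts Lemma~\ref{lem:red}.

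\subsection{The range $n/k^2\to\infty$, $k\to\infty$}

Put $\lambda=1-s=O(k^2/n)$ and $w_{uv}=2-q_{uv}=\|P(e_u-e_v)\|^2$. Then $d\le2k$ and
\begin{equation}\label{eq:delta}
\delta=\binom{k+1}2-\sum_{e\in E(G)}(w_e-1)<\lambda d=o(k).
\end{equation}

Call an edge \emph{short} if $q_e\le k^{-1/2}$, and let $K=\{v:\rho_v\le4k^{-1/2}\}$. Ends of short edges have $P_{vv}\ge1/3$, so there are at most $3k$ of them. A vertex on at least $\sqrt k$ short edges lies in $K$, as we see by averaging over those neighbors. Together with \eqref{eq:forest}, this shows that for any spanning star forest $F$,
\begin{equation}\label{eq:few}
|E(G)\setminus(E(F)\cup E(K))|\le4k^{3/2}.
\end{equation}
Since $m-e(F)\ge\binom k2-d$ and $\tr P=k$, we get $a=|K|\sim k$. By \eqref{eq:opt}, $K$ is a clique, and a vertex with $P_{vv}$ bounded away from zero is adjacent to every other vertex of $K$.

\medskip\noindent\emph{Case 1: $\mu_{k+1}\le(1-2\eta)k$ for a constant $\eta>0$.}
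By \eqref{eq:eig}, vertices outside $K$ have degree below $(1-\eta)k$. So they satisfy $P_{vv}=o(1)$, uniformly. Delete the $f$ edges with both ends outside $K$, obtaining a split graph $H$. These edges have $w_e=o(1)$, so $\delta\ge\delta_k(H)+f/2$. By \eqref{eq:id}, $\mu_k(H)\ge k-o(k)$, whereas interlacing gives $\mu_{a+1}(H)\le(1-\eta)k$. Hence $a\ge k$.

Remove the at most $2f$ isolated vertices of $H$ to obtain $H_0$. It has order greater than $k$, and $d_k(H_0)\ge d-f$. We have $\delta_k(H_0)\ge\lambda d_k(H_0)$: for $a=k$ this is Lemma~\ref{lem:final}, and for $a>k$ we have $d_k(H_0)\le0$. Thus $\delta\ge\lambda(d-f)+f/2\ge\lambda d$, a contradiction.

\medskip\noindent\emph{Case 2: $\mu_{k+1}\ge(1-o(1))k$.}
As $g_{k+1}\le k$, \eqref{eq:id} gives $g_{k+1}\sim k$ and $g=o(k)$. Hence $d=o(k)$ and $\delta=o(k^3/n)$.

Let $G'$ be a minimal spanning subgraph that contains $E(K)$ and has no isolated vertices. It is a disjoint union of some $K_a(\bt)$ and stars. Apply Lemmas~\ref{lem:star} and~\ref{lem:compress} to $G'$, using the spectral projection of $G$ for the index $k+1$. With $\theta$ as in Lemma~\ref{lem:compress},
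\[
g_{k+1}\le\min\{(a-1)\theta,\gamma(\bt)\}+k+2-a-\theta\le\gamma(\bt)+o(k).
\]
By Lemma~\ref{lem:gamma}(i), all but $o(k)$ entries of $\bt$ are at least $2k$. Let $\ell_v$ count the pendant neighbors $l$ of $v\in K$ in $G$ with $P_{ll}<1/4$. By \eqref{eq:few}, with $F\subseteq G'$, and by $\tr P=k$, all but $o(k)$ vertices $v\in K$ satisfy $\ell_v\ge k$ and $D_v\le\ell_v+2k$.

We now follow the level-set argument of \cite{KT}. Put $b_{uv}=|P_{uu}-P_{vv}|$, and let $c_{uv}$ equal $q_{uv}$ on edges and $w_{uv}$ on nonedges. Lemma~\ref{lem:KT} and \eqref{eq:delta} give
\[
\delta=\frac14\sum_{u<v}(c_{uv}^2-b_{uv}^2)\ge\frac12\sum_{u<v}b_{uv}(c_{uv}-b_{uv})
=\int_0^1\frac12\sum_{u\in V_x,\,v\notin V_x}(c_{uv}-b_{uv})\,dx,
\]
where $V_x=\{v:P_{vv}>x\}$. Let $H_x$ consist of the clique on $V_x$ and the edges of $G$ leaving $V_x$. Since $P\one=0$, we have $\sum_{u\in V_x,v\notin V_x}(P_{vv}-P_{uv})=k|V_x|-\sum_{\{u,v\}\subseteq V_x}w_{uv}$. So the integrand equals
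\[
e(V_x,V\setminus V_x)+k|V_x|-\tr(PL(H_x))\ge\beta(H_x)\ge0
\]
(it is zero if $V_x$ is $\emptyset$ or $V$). For $1/4\le x\le1/2$ we have $K\subseteq V_x$ and $|V_x|\le4k$. So $|V_x|+D_v\le7\ell_v$ for the $(1-o(1))k$ vertices found above. Summing over these vertices, Lemma~\ref{lem:split}(ii) and $\sum\ell_v\le n$ give
\[
\beta(H_x)\ge7^{-3}\sum_{v\ne v'}\frac1{\ell_v}\ge(7^{-3}-o(1))\frac{k^3}n .
\]
This contradicts $\delta=o(k^3/n)$.

\subsection{Constant $k$}

Here $\delta\to0$, and $\mu_{k+1}\le k+1$ by \eqref{eq:id}. By \eqref{eq:eig}, $P_{vv}\to1$ whenever $D_v\to\infty$. We may therefore assume that the degrees tend to infinity on a set $K$ of fixed size $j\le k$ and are bounded elsewhere. Let $G_0=G-K$, and let $P_0$ be the corresponding principal submatrix of $P$, so $\tr P_0=k-j+o(1)$. For $u\notin K$ put $j_u=|N(u)\cap K|$.

For $v\in K$ and $S=N(v)\setminus K$,
\[
\sum_{u\in S}(w_{uv}-1)=\sum_{u\in S}P_{uu}-|S|\rho_v+2\langle y_v,\one_S\rangle\le1+\sum_{u\in S}P_{uu}.
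\]
Insert this in the identity in \eqref{eq:delta}, and use $\binom{k+1}2=\binom j2+j+j(k-j)+\binom{k-j+1}2$. We obtain
\[
o(1)\ge\Bigl[\binom j2-e(K)\Bigr]+\sum_{u\notin K}(j-j_u)P_{uu}+\delta_{k-j}(G_0)
+\bigl[S_{k-j}(G_0)-\tr(P_0L(G_0))\bigr].
\]
Since $\|L(G_0)\|$ is bounded, each of the four terms is at least $-o(1)$, so all tend to zero. Thus $K$ is a clique and $e(G_0)$ is bounded, which forces $j\ge1$. We may assume that $G_0$ is a fixed graph plus isolated vertices, and then $\delta_{k-j}(G_0)=0$.

If $j=k$, then $G_0$ has no edges. So $G$ is split, and the degrees outside $K$ are at most $k-d\le k-1$. Lemma~\ref{lem:final} with $\eta=1/k$ gives a contradiction.

If $i=k-j\ge1$, then $G_0$ is a threshold graph with clique number $i+1$, by Theorem~\ref{thm:B}. Its spectrum is its conjugate degree sequence \cite{Me}, so $\mu_i(G_0)\ge i+1$ and $\mu_{i+1}(G_0)\le i$. Hence $P_0$ approaches the projection $\Pi$ onto its top $i$ eigenvectors. Let $u$ lie in a maximum clique of $G_0$. If $\Pi_{uu}$ were zero, then $u$ would have degree less than $i$ in $G_0$, because $e_u$ is not orthogonal to $\one$. So $\Pi_{uu}>0$, and therefore $j_u=j$. It follows that $G$ contains $K_{k+1}$. It is also connected, since $G_0$ has only one nontrivial component. Thus $d\le0$, a contradiction.

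Every sequence has a subsequence in one of the four ranges. This proves the inequality in Theorem~\ref{thm:main}.\qed

\section{Maximum Laplacian energy}\label{sec:energy}

\begin{proof}[Proof of Theorem~\ref{thm:LE}]
(a) For $k>n/2$ we have $s_{n,k}\le2(n-k)/n\le1$. So Theorems~\ref{thm:B} and~\ref{thm:main} give \eqref{eq:CB} with $s=2(n-k)/n$ for all graphs without isolated vertices. The derivation of the energy bound in \cite[Section~4]{M} uses connectedness only through this inequality.

For (b) and (c), let $m=M_{n,\omega-1}$ and $u=\dd-1=1+\omega(\omega-3)/n$. We have
\[
\frac{\LE(G)}2=\max_{1\le k<n}(S_k-k\dd),\qquad S_k-k\dd=2m-n+1+g_k-ku .
\]
The spectrum of $\PA_{n,\omega}$ is $n,\omega^{[\omega-2]},1^{[n-\omega]},0$. For this graph the maximum occurs at $k=\omega-1$, where $g_k=0$. It equals $f(\omega-1)$, where $f(x)=m+\binom{x+1}2-x\dd$.

(b) Here $u>\max\{2,n/\omega-1\}$. For $\omega\le k\le n-2$ we have $d_k\le(k-\omega+1)(k-1)$ and $(k-1)s_{n,k}\le\max\{2,n/k-1\}$. Theorem~\ref{thm:main} therefore gives $g_k<(k-\omega+1)u$, that is, $S_k-k\dd<f(\omega-1)$. The same holds for $k=n-1$, where $g_k=0$.

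Let $x_0\in(0,\omega-1)$ be the smaller root of $xn=m+\binom{x+1}2$. For $k\le x_0$ we have $S_k-k\dd\le k(n-\dd)\le f(x_0)$. For all $k$, Theorem~\ref{thm:B} gives $S_k-k\dd\le f(k)$. Moreover
\[
f(\omega-1)-f(x)=\tfrac12(\omega-1-x)(x+\omega-2\dd)>0\qquad(x_0\le x<\omega-1).
\]
Indeed, $\omega>2\dd$ if $\omega\le0.4n$, while for $\alpha=\omega/n\in[0.4,0.7]$,
\[
\frac{x_0+\omega-2\dd}n=(1-2\alpha^2)\Bigl(1-\frac1{\alpha+\sqrt{1-\alpha^2}}\Bigr)+o(1)>0 .
\]
Hence $\LE(G)\le\LE(\PA_{n,\omega})$, and equality requires $\delta_{\omega-1}=0$. In that case $G$ is a threshold graph with clique number $\omega$. Having no isolated vertex, it has a dominating vertex, and its size then forces $G\cong\PA_{n,\omega}$.

(c) Since $g_\omega(\BC_{n,\omega})=\gamma_{n,\omega}$, it suffices to show that $\gamma_{n,\omega}>u$. We argue along subsequences, using \eqref{eq:gamma}. For constant $\omega$ we have $\gamma_{n,\omega}\to\omega-1\ge2$ and $u\to1$. If $\omega\to\infty$, then
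\[
\frac u{\gamma_{n,\omega}}\sim\Bigl(\omega^{-1/2}+\frac{\omega^{3/2}}n\Bigr)^2\le(1-\varepsilon)^3+o(1).\qedhere
\]
\end{proof}

\section{Equality and optimality}\label{sec:eq}

Let $F_{n,k}$ be any disjoint union of $K_{k+1-R}$ and $R$ stars, each with at least one edge, of total order $n$.

\begin{proposition}
Equality in Theorem~\ref{thm:main} holds for $\PA_{n,k+1}$ and for at least one of $F_{n,k}$ and $\BC_{n,k}$. The last two graphs have $m<M_{n,k}$, so $s_{n,k}$ cannot be decreased. For $n\ge3k$ it cannot be decreased even for connected graphs.
\end{proposition}

\begin{proof}
The pineapple has $g_k=d_k=0$. The $n-k$ smallest eigenvalues of $F_{n,k}$ are $R+1$ zeros and $n-k-1-R$ ones, so $g_k=R$, while $d_k=R(2k+1-R)/2$. The graph $\BC_{n,k}$ has $\mu_k\ge1\ge\mu_{k+1}$, so $g_k=\gamma_{n,k}$, while $d_k=k-1$. The two ratios $g_k/d_k$ are the two terms defining $s_{n,k}$.
\end{proof}

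\begin{remark}
For $n\le3k-2$ the graph $F_{n,k}$ attaining $s_{n,k}$ is disconnected, and we do not determine the exact coefficient for connected graphs. For $R\ge2$ it is at least $0.3s_{n,k}$. To see this, join one clique vertex of $F_{n,k}$ to the center of every star. Interlacing with the submatrix that omits this vertex gives $g_k\ge\frac{\sqrt5-1}2(R-1)$, while $0<d_k<R/s_{n,k}$. We also leave open whether Theorem~\ref{thm:main} holds for every $n\ge4$.
\end{remark}

\end{document}
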